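\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GJ}{\mathrm{GJ}}

\title[The Poincar\'e bundle and the assembly map]{Extended affine Weyl groups,
the assembly map and the symmetry of the Poincar\'e bundle}
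\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Niblo, Plymen and Wright that the
Baum-Connes assembly map for an extended affine Weyl group is a Poincar\'e
duality between Langlands dual tori. One homotopy proves surjectivity.
Injectivity is the same statement for the Langlands dual group, because the two
groups have the same Poincar\'e bundle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We fix a compact connected semisimple Lie group $G$, a maximal torus $T$ with
Lie algebra $\ft$, and the Weyl group $W$. Writing $\Gamma$ for the kernel of
$\exp:\ft\to T$, the extended affine Weyl group is $W_a'=\Gamma\rtimes W$. It
acts cocompactly on $\ft$, which is a universal space for its proper actions.

The Baum-Connes assembly map for $W_a'$ starts from the $W$-equivariant
$K$-homology of $T$. It ends in the $W$-equivariant $K$-theory of another torus,
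the maximal torus $T^\vee$ of the Langlands dual group $G^\vee$. Niblo, Plymen
and Wright \cite{NPW1,NPW2} related these groups by means of the class
$\fb\in KK_W(\C,C(T)\otimes C(T^\vee))$ of the Poincar\'e line bundle. Our
purpose is to give a short proof of their main theorem:

\begin{theorem}\label{main}
For every compact connected semisimple Lie group $G$ the diagram
$$\begin{CD}
KK^*_{W_a'}(C_0(\ft),\C) @>\mu>> KK^*(\C,C^*_rW_a')\\
@V\cong VV @AA\cong A\\
KK^*_W(C(T),\C) @>\cong>{\quad\fb\,\otimes_{C(T)}\,-\quad}> KK^*_W(\C,C(T^\vee))
\end{CD}$$
commutes, and the three marked arrows are isomorphisms. Here $\mu$ is the
assembly map, the left arrow is passage to the quotient by $\Gamma$, and the
right arrow is Fourier-Pontryagin duality followed by the Green-Julg
isomorphism. In particular $\mu$ is an isomorphism.
\end{theorem}

We obtain the bottom arrow in its full bivariant form, also due to them.

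\begin{theorem}\label{PD}
There is a class $\fa\in KK_W(C(T^\vee)\otimes C(T),\C)$ such that
$$\fb\otimes_{C(T)}\fa=1_{C(T^\vee)}\quad\text{and}\quad
\fb\otimes_{C(T^\vee)}\fa=1_{C(T)}.$$
\end{theorem}

Their comparison of $G$ with $G^\vee$ follows.

\begin{corollary}\label{rational}
The groups $K_*(C^*_rW_a'(G))$ and $K_*(C^*_rW_a'(G^\vee))$ are rationally
isomorphic.
\end{corollary}

The proof rests on two observations. First, the Poincar\'e bundle is trivial on
$\ft\times T^\vee$, so tensoring it with $L^2(\ft)$ over $C(T)$ is just
multiplication of functions. The first identity of Theorem \ref{PD} then comes
from shrinking translations to zero. Second, a one-line formula identifies the
Poincar\'e bundles of $G$ and $G^\vee$. The first identity for $G^\vee$ therefore
gives the second identity for $G$, with a class that we never need to examine.

The closest earlier argument is that of \cite[\S4]{NPW1}. There $\fa$ is built
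from a harmonic oscillator on spinors, and the product over $C(T^\vee)$ is
computed by a change of variables and a homotopy. For the other product the
cycles for $G$ and $G^\vee$ are compared, using the Fourier transform on
$L^2(\ft)$ and an intertwiner between two spinor modules, and the symmetry of
$\fb$ is deduced at the end. We borrow the oscillator, the plan of trivialising
and then deforming, and the idea of exchanging the tori. Proving the symmetry of
$\fb$ directly removes the whole comparison of cycles, and starting with the
other product removes the change of variables. We also work with differential
forms, for which $W$-invariance is evident, so no spinors occur. Finally we check
the commutativity of the square, which is left implicit in \cite{NPW1}.

Other approaches go through the theory of the Baum-Connes conjecture. Gomi,
Kubota and Thiang \cite{GKT} derive a twisted $T$-duality from the Baum-Connes
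isomorphism, and Nishikawa and Proietti \cite{NP} derive a duality for group
$C^*$-algebras from the $\gamma$-element. The case of trivial $W$ is treated
geometrically in \cite{EH}. We assume no case of the conjecture and no duality
theorem for manifolds. The inputs are the Hermite basis of $L^2(\R^n)$ and the
formal properties of $KK$-theory recalled where they are used.

Several devices below are classical. The oscillator on forms is Witten's
\cite{Wi}, and shrinking translations is familiar from the work of Kasparov and
Higson \cite{K,HK}. Making a one-sided inverse two-sided by symmetry is in the
spirit of Atiyah's rotation trick \cite{A} and Mukai's inversion formula
\cite{M}. Our comparison with $\mu$ is a $W$-equivariant version of the argument
with the dual coaction in \cite{L}; see also \cite{NP}.

Section \ref{example} shows the symmetry in rank one, and Section
\ref{langlands} proves it in general. Section \ref{poincare} contains the proof
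of Theorem \ref{PD}. In Section \ref{assembly} we identify the assembly map and
deduce the remaining results.

\section{The example of $\SU_2$: the infinite dihedral group}\label{example}

For $\SU_2$ we may take $\ft=\R$, $\Gamma=\Z$ and $W=\{\pm1\}$, so that $T$ and
$T^\vee$ are both $\R/\Z$. Sections of the Poincar\'e bundle are functions on the
plane satisfying
$$s(x+1,\eta)=e^{2\pi i\eta}s(x,\eta),\qquad s(x,\eta+1)=s(x,\eta).$$
The function $e^{2\pi ix\eta}s(x,-\eta)$ obeys the same rules with the roles of
$x$ and $\eta$ exchanged. So the bundle is invariant under a quarter turn of
$\R^2/\Z^2$. Since this turn exchanges the two circles, it converts either
identity of Theorem \ref{PD} into one of the other kind.

In higher rank the tori need not be equivariantly homeomorphic: for $\SU_3$ the
Weyl group fixes three points of $T$ and only one of $T^\vee$
\cite[\S2]{NPW1}. The quarter turn then carries the bundle for $G$ to the bundle
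for $G^\vee$. This is enough, provided that one identity is proved for all
lattices at once.

\section{Langlands duality}\label{langlands}

\subsection{Dual tori}
Choose a $W$-invariant inner product on $\ft$ and put
$$e_v(y)=e^{2\pi i\la v,y\ra},\qquad
\Gamma^\vee=\{\chi\in\ft:\la\chi,\Gamma\ra\subseteq\Z\}.$$
The cocharacter lattice of $T=\ft/\Gamma$ is $\Gamma$, and its character lattice
is $\Gamma^\vee$. By definition Langlands duality exchanges these lattices and
keeps $W$. Hence $T^\vee=\ft/\Gamma^\vee$ and
$W_a'(G^\vee)=\Gamma^\vee\rtimes W$. We abbreviate
$$A=C(T),\qquad B=C(T^\vee).$$
Fourier-Pontryagin duality is the $W$-equivariant isomorphism
$C^*\Gamma\cong B$ sending $[\gamma]$ to $e_\gamma$. All our groups are amenable,
so full and reduced crossed products agree.

From here to the end of Section \ref{poincare}, $\Gamma$ may be any lattice in a
Euclidean space $\ft$, and $W$ any finite group of linear isometries preserving
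it. In particular every statement applies also to $\Gamma^\vee$, whose dual
lattice is $\Gamma$.

\subsection{The Poincar\'e bundle}
Let $\cP$ be the space of continuous functions $s:\ft\times T^\vee\to\C$ with
\begin{equation}\label{rule}
s(x+\gamma,\eta)=e_\gamma(\eta)\,s(x,\eta)\qquad(\gamma\in\Gamma).
\end{equation}
These are the sections of a hermitian line bundle on $T\times T^\vee$. With
inner product $\ol ss'$ and action $(ws)(x,\eta)=s(w^{-1}x,w^{-1}\eta)$ they form
a finitely generated projective $W$-equivariant Hilbert $A\otimes B$-module. We
define
$$\fb=[\cP,0]\in KK_W(\C,A\otimes B).$$
Let $\cP^\vee$ and $\fb^\vee\in KK_W(\C,B\otimes A)$ be the corresponding objects
for $\Gamma^\vee$.

\begin{lemma}\label{symmetry}
Define $\theta:B\otimes A\to A\otimes B$ by $\theta(g\otimes f)=f\otimes\check g$,
where $\check g(\eta)=g(-\eta)$. Then $\fb=\theta_*\fb^\vee$.
\end{lemma}

\begin{proof}
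For $s\in\cP$ put
$$s^\vee(\eta,x)=e^{2\pi i\la x,\eta\ra}s(x,-\eta).$$
By \eqref{rule} this is $\Gamma$-periodic in $x$, and
$s^\vee(\eta+\chi,x)=e_\chi(x)s^\vee(\eta,x)$ for $\chi\in\Gamma^\vee$. So
$s^\vee\in\cP^\vee$. The formula is invertible, and the exponential factor is
$W$-invariant and of modulus one. It therefore identifies $\cP^\vee$ with the
pull-back of $\cP$ along $(\eta,x)\mapsto(x,-\eta)$. The map $\theta$ is
pull-back along the inverse homeomorphism.
\end{proof}

\begin{remark}
This $\fb$ is the class of \cite[\S4.1]{NPW1}. The module used there is the
completion of $C_c(\ft)$ for the inner product $\ol{Z\phi}\,Z\psi$, where
$Z\phi(x,\eta)=\sum_\gamma\phi(x-\gamma)e_\gamma(\eta)$. The map $Z$ is an
equivariant isometric module map into $\cP$. It is onto because the sections
$Z\phi$ have no common zero.
\end{remark}

\section{Equivariant Poincar\'e duality between the dual tori}\label{poincare}

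For $\fa\in KK_W(B\otimes A,\C)$ the products in Theorem \ref{PD} are
\begin{align*}
\fb\otimes_A\fa&=(1_B\otimes\fb)\otimes_{B\otimes A\otimes B}(\fa\otimes1_B),\\
\fb\otimes_B\fa&=(\fb\otimes1_A)\otimes_{A\otimes B\otimes A}(1_A\otimes\fa).
\end{align*}
We use the associativity of the Kasparov product, the commutativity of the
external product, and the following case of the definition \cite[\S2]{K}. Let
$(E_1,0)$ and $(E_2,F_2)$ be composable cycles, with $E_1$ trivially graded and
$F_2$ self-adjoint. For $\xi\in E_1$ put $T_\xi h=\xi\otimes h$. Then a cycle
$(E_1\otimes E_2,F)$ with $F$ self-adjoint represents the product if
\begin{equation}\label{connection}
FT_\xi-T_\xi F_2\ \text{ is compact for a set of $\xi$ with dense span in $E_1$.}
\end{equation}

\subsection{Construction of the class $\fa$}
Let $H=L^2(\ft)\otimes\Lambda^*\ft_\C$, graded by the parity of forms and with
the diagonal action of $W$. For $v\in\ft$ let $M_v$ be multiplication by $e_v$,
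and let $(L_v\xi)(y)=\xi(y-v)$. Take orthonormal coordinates $y_1,\dots,y_n$ on
$\ft$ and let $\eps_j$ be exterior multiplication by the $j$th basis vector. On
Schwartz forms define
$$d=\sum_j(\partial_j+y_j)\eps_j,\qquad Q=d+d^*.$$
The operator $d$ is the exterior derivative plus exterior multiplication by the
position vector, so $Q$ is odd and commutes with $W$.

The relations $[\partial_j,y_k]=\delta_{jk}$ and
$\eps_j\eps_k^*+\eps_k^*\eps_j=\delta_{jk}$ show that on $k$-forms
$$Q^2=\sum_j(-\partial_j^2+y_j^2-1)+2k.$$
The Hermite functions diagonalise this operator, with eigenvalues
$2(m_1+\dots+m_n+k)$ for integers $m_j\geq0$. Hence $Q$ is essentially
self-adjoint with compact resolvent, and its kernel is spanned by the
$W$-invariant $0$-form $e^{-|y|^2/2}$. Put $F=\frac2\pi\arctan Q$. Then $F^2-1$
is compact, and taking the index gives
\begin{equation}\label{index}
[H,F]=1\in KK_W(\C,\C).
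\end{equation}

The only estimate we need is a standard one, cf.\ \cite{BJ}.

\begin{lemma}\label{commutators}
The commutators $[F,L_v]$ and $[F,M_v]$ are compact and depend norm continuously
on $v\in\ft$.
\end{lemma}

\begin{proof}
Let $S_v$ stand for $L_v$ or $M_v$. Conjugation by $S_v$ adds constants to the
$y_j$ or to the $\partial_j$. So $S_vQS_v^*=Q+R_v$, where $R_v$ is bounded,
self-adjoint and linear in $v$. From
$\arctan r=\int_1^\infty r(r^2+t^2)^{-1}dt$ and the resolvent identity,
$$S_vFS_v^*-S_uFS_u^*=\frac1\pi\sum_\pm\int_1^\infty
(Q+R_v\pm it)^{-1}R_{u-v}(Q+R_u\pm it)^{-1}\,dt.$$
The integrand is compact, of norm at most $\|R_{u-v}\|\,t^{-2}$. Thus
$K_v=S_vFS_v^*-F$ is compact and norm continuous in $v$. The same holds for
$[S_v,F]=K_vS_v$, because $v\mapsto S_v$ is a strongly continuous unitary
representation.
\end{proof}

Multiplication by $\Gamma$-periodic functions commutes with $L_\gamma$ for
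$\gamma\in\Gamma$. We therefore have an equivariant representation $\rho$ of
$B\otimes A$ on $H$ with
$$\rho(e_\gamma\otimes e_\chi)=L_\gamma M_\chi\qquad
(\gamma\in\Gamma,\ \chi\in\Gamma^\vee).$$
By Lemma \ref{commutators} it commutes with $F$ modulo compact operators, and we
set
$$\fa=[H,\rho,F]\in KK_W(B\otimes A,\C).$$

\subsection{The Kasparov product $\fb\otimes_{C(T)}\fa$}

\begin{proposition}\label{one identity}
We have $\fb\otimes_A\fa=1_B$.
\end{proposition}

\begin{proof}
The cycles to be composed are $(B\otimes\cP,0)$ and $(C(T^\vee,H),F)$. For
$s\in\cP$ let $s_\eta$ be multiplication by the bounded function $s(\cdot,\eta)$
on $H$; it is strongly continuous in $\eta$. Define
\begin{gather*}
J:(B\otimes\cP)\otimes_{B\otimes A\otimes B}C(T^\vee,H)\to C(T^\vee,H),\\
J(g\otimes s\otimes h)(\eta)=s_\eta\,\rho(g\otimes1)\,h(\eta).
\end{gather*}
This map is equivariant. It preserves inner products, since $\ol s_\eta s'_\eta$
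is $\Gamma$-periodic and so commutes with $\rho(B\otimes1)$. It is onto: choosing
finitely many sections with $\sum|s_i|^2=1$, we have
$h=J(\sum1\otimes s_i\otimes\ol s_ih)$. By \eqref{rule},
$$s_\eta L_\gamma=e_\gamma(\eta)L_\gamma s_\eta,$$
so $J$ carries the left action of $e_\gamma\in B$ to the family of operators
$e_\gamma(\eta)L_\gamma$.

We next verify \eqref{connection} for the constant operator $F$ and
$\xi=g\otimes s$. For $\eta\in\ft$ the function $u_\eta=e_{-\eta}\,s(\cdot,\eta)$
lies in $A$ and is norm continuous in $\eta$. Under $J$, the operator $T_\xi$ is
the family $M_\eta\,\rho(g\otimes u_\eta)$. Its commutator with $F$ is
$$[F,M_\eta]\,\rho(g\otimes u_\eta)+M_\eta\,[F,\rho(g\otimes u_\eta)].$$
This is compact and norm continuous in $\eta$ by Lemma \ref{commutators}, as
required.

Now shrink the translations. The formula
$$\sigma_\lambda(e_\gamma)(\eta)=e_\gamma(\eta)L_{\lambda\gamma}
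\qquad(0\leq\lambda\leq1)$$
defines a $W$-covariant unitary representation of $\Gamma$, hence of $B$, on the
module $C(T^\vee\times[0,1],H)$. By Lemma \ref{commutators} it commutes with $F$
modulo compact operators of this module. So $(C(T^\vee,H),\sigma_\lambda,F)$ is a
homotopy of cycles. At $\lambda=1$ it represents $\fb\otimes_A\fa$, by the two
preceding paragraphs. At $\lambda=0$ it represents $1_B\otimes[H,F]$, which is
$1_B$ by \eqref{index}.
\end{proof}

\subsection{The Kasparov product $\fb\otimes_{C(T^\vee)}\fa$}

\begin{proof}[Proof of Theorem \ref{PD}]
Proposition \ref{one identity} for the lattice $\Gamma^\vee$ provides a class
$\fa^\vee\in KK_W(A\otimes B,\C)$ with $\fb^\vee\otimes_B\fa^\vee=1_A$. Put
$\fa'=\theta^*\fa^\vee$. By Lemma \ref{symmetry},
$$\fb\otimes_B\fa'=\theta_*\fb^\vee\otimes_B\theta^*\fa^\vee
=\fb^\vee\otimes_B\fa^\vee=1_A,$$
since the two inversions of $T^\vee$ cancel. A left inverse and a right inverse
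must agree. Explicitly, consider
$$(1_B\otimes\fb\otimes1_A)\otimes_{B\otimes A\otimes B\otimes A}
(\fa\otimes\fa').$$
Taking the product with $\fa$ first gives $\fa'$, and taking the product with
$\fa'$ first gives $\fa$. Hence $\fa=\fa'$ satisfies both identities.
\end{proof}

\begin{corollary}\label{bottom}
The map $\fx\mapsto\fb\otimes_A\fx$ is an isomorphism from $KK^*_W(A,\C)$ to
$KK^*_W(\C,B)$, with inverse $\fy\mapsto\fy\otimes_B\fa$.
\end{corollary}

\begin{proof}
We have $(\fb\otimes_A\fx)\otimes_B\fa=(\fb\otimes_B\fa)\otimes_A\fx=\fx$ and
$\fb\otimes_A(\fy\otimes_B\fa)=\fy\otimes_B(\fb\otimes_A\fa)=\fy$.
\end{proof}

\section{The assembly map and $K$-theory}\label{assembly}

\subsection{The proof of Theorem \ref{main}}
We write out degree zero. In degree one the same formulas apply with $C_0(\R)$,
carrying the trivial action, as a coefficient in the second variable. Put
$D=C_0(\ft)\rtimes\Gamma$, so that $D\rtimes W=C_0(\ft)\rtimes W_a'$. We write $j$
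for Kasparov's descent, which respects products \cite[\S3]{K}. We first recall
the definitions of the three remaining arrows.

\emph{The left arrow.} Let $z=[E,\pi,S]\in KK_{W_a'}(C_0(\ft),\C)$, with $W_a'$
acting on $E$ by unitaries $U_g$. After averaging, $S$ commutes with $W$. Letting
$f[\gamma]\in D$ act as $\pi(f)U_\gamma$ gives a class $\tilde z\in KK_W(D,\C)$.
For a discrete group, integrating covariant representations identifies
equivariant $K$-homology with the $K$-homology of the crossed product
\cite[20.2.7]{Bl}. Applying this to $W_a'$ and to $W$ shows that
$z\mapsto\tilde z$ is an isomorphism.

Since $\Gamma$ acts freely and properly on $\ft$, the algebras $D$ and $A$ are
Morita equivalent \cite{R}. The bimodule $\cM$ is the completion of $C_c(\ft)$
for the inner product $\sum_\gamma(\ol\phi\psi)(x-\gamma)$. On it $f[\gamma]$
acts as $fL_\gamma$, and $W$ acts through its action on $\ft$. The left arrow is
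the isomorphism $z\mapsto z_T$ determined by $\tilde z=[\cM]\otimes_Az_T$.

\emph{The right arrow.} Let $q=|W|^{-1}\sum_w[w]\in\C[W]$. The right arrow is the
Green-Julg isomorphism \cite[20.2.7]{Bl}
$$\GJ(\fy)=[q]\otimes_{\C[W]}j^W(\fy)$$
from $KK_W(\C,B)$ to the $K$-theory of $B\rtimes W=C^*_rW_a'$.

\emph{The top arrow.} Choose a $W$-invariant function $c\geq0$ in $C_c(\ft)$ with
$\sum_\gamma c(x-\gamma)^2=1$, and let
$$p=\sum_{\gamma\in\Gamma}c\,(L_\gamma c)\,[\gamma]\in D.$$
This is a $W$-invariant projection. The function $|W|^{-1/2}c$ is a cut-off
function for $W_a'$, and the associated projection is $pq$. So by the definition
of the assembly map (see \cite{E}),
$$\mu(z)=[pq]\otimes_{D\rtimes W}j^{W_a'}(z).$$

To compare these arrows we use the $W$-equivariant homomorphism
$$\delta:D\to D\otimes B,\qquad\delta(f[\gamma])=f[\gamma]\otimes e_\gamma.$$

\begin{lemma}\label{cutoff}
We have $[\delta(p)]\otimes_D[\cM]=\fb$.
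\end{lemma}

\begin{proof}
The left side is the class of the module $\delta(p)(\cM\otimes B)$. The map
$s\mapsto cs$ is an equivariant isometric module map from $\cP$ to
$\cM\otimes B$. On the dense subspace $C_c(\ft\times T^\vee)$ of $\cM\otimes B$,
$$(\delta(p)\phi)(x,\eta)=c(x)\sum_\gamma e_\gamma(\eta)\,c(x-\gamma)\,
\phi(x-\gamma,\eta).$$
The sum satisfies \eqref{rule}, and it equals $s$ when $\phi=cs$ with $s\in\cP$.
Hence the range of $\delta(p)$ is exactly $c\cP\cong\cP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The vertical arrows are isomorphisms as recalled above, and the bottom arrow is
one by Corollary \ref{bottom}. For commutativity, observe that
$$j^{W_a'}(z)=j^W\bigl(\delta^*(\tilde z\otimes1_B)\bigr).$$
Indeed both sides are given by the module $E\otimes C^*_rW_a'$ and the operator
$S\otimes1$, with $f[g]$ acting as $\pi(f)U_g\otimes[g]$. Since
$[pq]=[q]\otimes_{\C[W]}j^W[p]$ and descent respects products, Lemma
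\ref{cutoff} gives
\[
\mu(z)=\GJ\bigl([\delta(p)]\otimes_D\tilde z\bigr)
=\GJ\bigl(([\delta(p)]\otimes_D[\cM])\otimes_Az_T\bigr)
=\GJ(\fb\otimes_Az_T).\qedhere
\]
\end{proof}

\subsection{The $K$-theory of dual extended affine Weyl groups}

\begin{proof}[Proof of Corollary \ref{rational}]
We argue as in \cite{NPW1}. By Theorem \ref{main} and \cite[20.2.7]{Bl},
$$K_*(C^*_rW_a'(G))\cong KK_W^*(A,\C)\cong KK^*(A\rtimes W,\C),$$
and $A\rtimes W=C^*_rW_a'(G^\vee)$. This algebra is separable and of type I. Its
$K$-theory $K^*_W(T)$ is finitely generated, because $T$ is a finite $W$-CW
complex. By the universal coefficient theorem \cite[23.1.1]{Bl}, its $K$-homology
and $K$-theory have the same rank in each degree.
\end{proof}

\end{document}
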